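\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Broken light rays and the Lorentzian Dirac operator]{Broken light rays and boundary value problems for the Lorentzian Dirac operator}
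\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of pseudodifferential boundary conditions for which the Dirac operator on a compact globally hyperbolic spacetime with spacelike Cauchy boundary is Fredholm.
The criterion involves the light rays which bounce between the two boundary components.
If no open set of these rays is periodic, we also compute the index.
Graph deformations of the Atiyah-Patodi-Singer conditions can change it by any integer, while local boundary conditions always give index zero.
\end{abstract}
\maketitle

\section{Introduction}

Whether a pseudodifferential boundary condition turns an elliptic operator into a Fredholm operator can be read off from principal symbols, one covector at a time.
For Riemannian Dirac operators the basic example is the Atiyah-Patodi-Singer (APS) condition \cite{APS75}, and the elliptic boundary conditions are its graph deformations, up to finite dimensional modifications \cite{BB12}.
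B\"ar and Strohmaier \cite{BS19} discovered that the APS conditions also make the Lorentzian Dirac operator Fredholm, on the region between two compact spacelike Cauchy hypersurfaces $\Sigma_0$ and $\Sigma_1$.

B\"ar and Hannes \cite{BH18} asked which other conditions share this property.
They showed that the APS conditions may be replaced by the graphs of maps $g_0$ and $g_1$, without changing the index, if one of the maps is compact or if $\|g_0\|\,\|g_1\|$ is sufficiently small.
Hannes \cite{H22} derived further sufficient conditions from the principal symbol of the wave evolution.
Ronge \cite{R25} proved that $\|g_0\|\,\|g_1\|<1$ suffices, even with essential norms, and gave a corresponding bound for the boundary projections.
His constant is optimal, but a bound on norms cannot decide what happens far from the APS conditions.

In this paper we give a condition which is both necessary and sufficient.
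It applies to all pseudodifferential boundary conditions on $\Sigma_0$ and $\Sigma_1$, on every spacetime of the above kind.
A light ray which is reflected back and forth between $\Sigma_0$ and $\Sigma_1$ carries spinors by parallel transport, and the symbols of the boundary conditions impose a linear relation at each reflection.
Theorem~\ref{thm:main} says that the Dirac operator is Fredholm if and only if neither these relations nor those of the complementary conditions have a nonzero bounded solution along any ray.
For rays in an open set of periodic rays, only solutions with a prescribed phase count.

We call the spacetime aperiodic if there is no such open set.
This is the case for all but countably many choices of the final hypersurface in a given foliation.
On an aperiodic spacetime we identify the index of every pseudodifferential Fredholm problem with that of an explicit elliptic operator, and we obtain the following consequences.
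Pseudodifferential graph deformations are Fredholm precisely if a certain linear cocycle is uniformly hyperbolic.
The index then differs from the APS index by a topological term, which can be any integer (Theorem~\ref{thm:graph} and Example~\ref{exa:jump}).
In four dimensions we list all pseudodifferential Fredholm conditions for the untwisted operator (Corollary~\ref{cor:4d}).
Local Fredholm conditions have index zero, and for the untwisted operator the two Cauchy problems are the only ones (Theorem~\ref{thm:local}).
We do not compute the index of those Fredholm problems on non-aperiodic spacetimes which have bounded solutions with other phases.

The method comes from the theory of weighted shift operators.
The relation between their invertibility and exponential dichotomy is classical, see \cite{A96,CL99}, as is the use of crossed products when the shift acts topologically freely \cite{AL94}.
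Savin, Schrohe, and Sternin \cite{SSS19} proved that invertibility of the trajectory symbols is sufficient for the Fredholm property when the shift is a quantized canonical transformation, and they mention \cite{BS19} as a motivation.
Boltachev \cite{Bo21} applied this to the scalar wave equation on a product cylinder.
Two-term operators of the special form reached in the proof of Theorem~\ref{thm:index} appear, for shifts by diffeomorphisms, in \cite{SS11}.
Section~\ref{sec:shifts} adapts these ideas, with proofs, so as to obtain an exact criterion without any assumption on the dynamics.

Section~\ref{sec:setup} describes the wave evolution modulo compact operators.
Section~\ref{sec:shifts} contains the functional analysis.
Boundary value problems are treated in Section~\ref{sec:BVP}.

\section{The Dirac operator and light rays}\label{sec:setup}

\subsection{Dirac-Fredholm pairs}
We use the setting and the conventions of \cite{BH18}.
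Thus $M$ is an oriented and time-oriented globally hyperbolic spin manifold of dimension $n+1$, with $n$ odd and with compact Cauchy hypersurfaces.
We take $M$ to be connected.
The region between two disjoint smooth spacelike Cauchy hypersurfaces is $M_0=[0,1]\times\Sigma$, with metric $-N^2dt^2+h_t$ and slices $\Sigma_t$.
Let $E$ be a Hermitian bundle with compatible connection.
The Dirac operator $D$ acts on sections of $V=S^RM\otimes E$, a bundle of rank $2^{(n-1)/2}\rk E$.

Put $H_j=L^2(\Sigma_j,V)$.
The wave evolution $Q:H_0\to H_1$ is the unitary operator with $Q(\phi|_{\Sigma_0})=\phi|_{\Sigma_1}$ whenever $D\phi=0$.
Closed subspaces $B_j\subset H_j$ form a \emph{Dirac-Fredholm pair} if $D$ is Fredholm on the finite-energy sections with $\phi|_{\Sigma_j}\in B_j$.
Its index is then denoted by $\ind(B_0,B_1)$.
We write $\pi_B$ for the orthogonal projection onto $B$.
By \cite[Lemma~3.3 and Thm.~4.1]{BH18}, the pair is Dirac-Fredholm of index $k$ if and only if
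\begin{equation}\label{eq:L}
L=\pi_{B_1^\perp}Q|_{B_0}:B_0\to B_1^\perp
\end{equation}
is Fredholm of index $k$.

Multiplying the metric by $N^{-2}$ and $\phi$ by $N^{n/2}$ preserves the equation $D\phi=0$ and the $L^2$-norms on the slices.
So we may assume $N=1$.
We identify the bundles $V|_{\Sigma_t}$ by parallel transport along the $t$-lines, which is unitary, and we regard sections as half-densities on $\Sigma$.
This absorbs the mean curvature term, and $D\phi=0$ becomes
\[
\partial_t\phi=\rmi A_t\phi ,
\]
where $A_t$ is the Dirac operator of $\Sigma_t$.
Finally, we embed $V|_{\Sigma_0}$ isometrically into a trivial bundle $\Sigma\times\C^r$.
Operators and bundle maps defined on subspaces are extended by zero on the orthogonal complement.

\subsection{Quantized isotopies}
Let $X=(T^*\Sigma\setminus0)/\R_+$ be the cosphere bundle.
Let $\Psi$ be the norm closure of the classical pseudodifferential operators of order zero on $L^2(\Sigma,\C^r)$.
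The principal symbol identifies the quotient of $\Psi$ by the compact operators with $C(X,\C^{r\times r})$.
We write $\Op(a)$ for any operator with symbol $a$, and $\equiv$ for equality modulo compact operators.
Every continuous subbundle of $X\times\C^r$ is the range of the symbol of an orthogonal projection in $\Psi$: take a spectral projection of a self-adjoint lift.

If $a$ is an isomorphism between the pullbacks to $X$ of two bundles on $\Sigma$, then it defines a class $[a]\in K(T^*\Sigma)$, and \cite[Thm.~2.12]{AS68} gives
\begin{equation}\label{eq:AS}
\ind\Op(a)=(-1)^n\big\langle \mathrm{ch}[a]\,\mathrm{Td}(T\Sigma\otimes\C),[T^*\Sigma]\big\rangle .
\end{equation}

Let $\chi_t$, $t\in[0,1]$, be a smooth family of homogeneous canonical transformations of $T^*\Sigma\setminus 0$ with $\chi_0=\id$.
We use the same letter for the induced maps of $X$.
A \emph{quantization} of $\chi_t$ is a family of unitary scalar classical Fourier integral operators $W_t$ of order zero, associated with $\chi_t$, such that $W_0=1$ and $t\mapsto W_tPW_t^{-1}$ is norm continuous for each $P\in\Psi$.
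Egorov's theorem reads
\begin{equation}\label{eq:Egorov}
W_t^{-1}\Op(a)W_t\equiv\Op(a\circ\chi_t).
\end{equation}
Conjugation by $W_t$ is an isometric automorphism of $\Psi$.
Hence products and inverses of quantizations are again quantizations.

\subsection{Broken light rays}\label{ssec:rays}
Put $\lambda_t(x,\xi)=|\xi|_{h_t}$ and let $\chi_t^\pm$ be the flow of the time-dependent Hamiltonian $\mp\lambda_t$.
If $\chi^\pm_t(z)=(x(t),\xi(t))$, then $c(t)=(t,x(t))$ is a reparametrized null geodesic with $\dot x=\mp\xi^\sharp/|\xi|$.
We set
\[
\chi_\pm=\chi_1^\pm,\qquad \Phi_t=(\chi_t^-)^{-1}\circ\chi_t^+,\qquad \Phi=\Phi_1 .
\]
For $z\in X$ and $k\in\Z$ we always write
\begin{equation}\label{eq:orbit}
z_k=\Phi^k(z),\qquad w_k=\chi_+(z_k)=\chi_-(z_{k+1}).
\end{equation}
The \emph{broken light ray} through $z$ runs from $z_k$ on $\Sigma_0$ to $w_k$ on $\Sigma_1$, then back to $z_{k+1}$ on $\Sigma_0$, and so on.
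The tangential covector is preserved at each reflection.

\begin{definition}
We call $M_0$ \emph{aperiodic} if no power $\Phi^m$, $m\ge1$, is the identity on a nonempty open subset of $X$.
\end{definition}

\begin{lem}\label{lem:generic}
The spacetime $[0,t]\times\Sigma$ is aperiodic for all but countably many $t\in(0,1]$.
\end{lem}

\begin{proof}
Homogeneous canonical transformations preserve $\vartheta=\xi\,dx$, and $\vartheta(\partial_t\chi_t^\pm)=\mp\lambda_t\circ\chi_t^\pm$.
The chain rule gives $\vartheta(\partial_t\Phi_t)=-2\lambda_t\circ\chi_t^+<0$, and then $\vartheta(\partial_t\Phi_t^m)<0$ for all $m\geq1$.
So $t\mapsto\Phi_t^m(z)$ is an immersed curve in $X$ and passes through $z$ only finitely often.
Now let $m$ run through the positive integers and $z$ through a countable dense set.
\end{proof}

The principal symbol of $A_t$ is $a_t(x,\xi)=-\gamma(\nu)\gamma(\xi^\sharp)$, where $\gamma$ is Clifford multiplication and $\nu=-\partial_t$.
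Let $V_t^\pm\to X$ be its eigenbundles for the eigenvalues $\pm\lambda_t$, with orthogonal projections $\pi_t^\pm$.
Along $\chi_t^\pm(z)$ we have $V_t^\pm=\ker\gamma(\dot c)$, so this space is parallel along $c$.

Let $\nabla'$ be the metric connection on $V$ which agrees with $\nabla$ in the $t$-direction and with the intrinsic twisted spin connection along the slices.
By the spinorial Gauss formula, $\nabla_{\dot c}-\nabla'_{\dot c}=a_t(x,\eta)$ for a real covector $\eta$.
The Clifford relations show that $\pi_t^\pm a_t(x,\eta)\pi_t^\pm$ is a real multiple of $\pi^\pm_t$.
Therefore parallel transport along $c$ is a positive multiple of a unitary map $q_t^\pm(z):V^\pm_{0,z}\to V^\pm_{t,\chi_t^\pm(z)}$, and
\begin{equation}\label{eq:transport}
\pi_t^\pm\,\nabla'_{\dot c}\,\big(q_t^\pm(z)v\big)=0\qquad\text{for all }v\in V^\pm_{0,z}.
\end{equation}
We abbreviate $q_\pm=q_1^\pm$.
If $\alpha(x,\xi)=(x,-\xi)$, then $\chi_t^+(z)$ and $\chi_t^-(\alpha z)$ describe the same null geodesic, so
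\begin{equation}\label{eq:antipode}
\chi_t^-\circ\alpha=\alpha\circ\chi_t^+,\qquad q_-\circ\alpha=q_+ .
\end{equation}

\subsection{The wave evolution}
Choose a smooth family $\Lambda_t$ of self-adjoint scalar classical pseudodifferential operators on half-densities, with principal symbol $\lambda_t$ and vanishing subprincipal symbol.
Define $W_t^\pm$ by
\[
\partial_tW_t^\pm=\pm\rmi\Lambda_tW_t^\pm,\qquad W_0^\pm=1,
\]
and put $W_\pm=W_1^\pm$.
These are unitary Fourier integral operators associated with $\chi_t^\pm$, see \cite[Ch.~VIII]{T81}.
For classical $P$ of order zero, $[P,\Lambda_t]$ is bounded, so $(W_t^\pm)^{-1}PW_t^\pm$ is Lipschitz in $t$.
Hence $(W_t^\pm)^{-1}$ is a quantization, and $W_t^\pm$ is a quantization of $\chi_t^\pm$.
Another choice of $\Lambda_t$ changes $W^\pm_t$ by a compact operator.

It is known that $Q$ is a Fourier integral operator whose symbol is given by parallel transport \cite{BS19,H22}.
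Since phases will matter, we prove the precise form which we need.

\begin{proposition}\label{prop:Q}
We have $Q\equiv W_+\Op(q_+)+W_-\Op(q_-)$.
\end{proposition}

\begin{proof}
Fix a sign.
Let $F_t$ be a smooth family of classical operators of order zero, from $\C^r$-valued to $V$-valued half-densities, with principal symbol $f_t=q_t^\pm\circ(\chi_t^\pm)^{-1}$.
Then
\[
(\partial_t-\rmi A_t)F_tW_t^\pm=R_tW_t^\pm,\qquad R_t=\dot F_t\pm\rmi F_t\Lambda_t-\rmi A_tF_t .
\]
Since $af=\pm\lambda f$, the operator $R_t$ has order zero.
Write $\{p,p'\}=\partial_\xi p\,\partial_xp'-\partial_xp\,\partial_\xi p'$.
In any chart and frame, the composition formula for subprincipal symbols shows that the principal symbol $\varrho$ of $R_t$ satisfies
\[
\pi^\pm\varrho=\pi^\pm\big(\dot f\pm\tfrac12\{f,\lambda\}-\tfrac12\{a,f\}-\rmi\,a_{\mathrm{sub}}f\big).
\]
The subprincipal symbol of $F_t$ has dropped out because $\pi^\pm(\pm\lambda-a)=0$.

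We evaluate this over a point $(t_0,x_0)$.
Use normal coordinates of $h_{t_0}$ at $x_0$, and an orthonormal frame which is $\nabla'$-synchronous at $x_0$ on $\Sigma_{t_0}$ and parallel in $t$.
Over that point $\partial_x\lambda$, $\partial_xa$, $\partial_x\pi^\pm$, and $a_{\mathrm{sub}}$ vanish.
In particular, $\partial_xf=\pi^\pm\partial_xf$.
Moreover $\pi^\pm(\partial_\xi a)\pi^\pm=\pm(\partial_\xi\lambda)\pi^\pm$.
Thus
\[
\pi^\pm\varrho=\pi^\pm\big(\dot f\mp\partial_\xi\lambda\,\partial_xf\big),
\]
which is zero by \eqref{eq:transport}.

So $\varrho$ takes values in $V_t^\mp$, where $\pm\lambda-a=\pm2\lambda$.
After adding to $F_t$ an operator of order $-1$ with symbol $\mp\varrho/(2\rmi\lambda)$, the operator $R_t$ has order $-1$.
The Dirac evolution is bounded on the Sobolev space $H^1$.
By Duhamel's formula, $F_1W_\pm-QF_0$ is bounded from $L^2$ to $H^1$ and hence compact.
With \eqref{eq:Egorov} this gives $Q\Op(\pi_0^\pm)\equiv W_\pm\Op(q_\pm)$.
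Now add the two cases.
\end{proof}

\section{Weighted shifts}\label{sec:shifts}

In this section $W_t^\pm$ are quantizations of arbitrary isotopies $\chi_t^\pm$.
We keep the notation $W_\pm$, $\chi_\pm$, $\Phi$, and \eqref{eq:orbit}, and we put $U=W_+^{-1}W_-$.
Then
\[
U\Op(a)U^{-1}\equiv\Op(a\circ\Phi).
\]

\subsection{Admissible sequences}
Let $O_m\subset X$ be the interior of the fixed point set of $\Phi^m$.
Put $O=\bigcup_{m\geq1}O_m$ and $Z=X\setminus O$.
All these sets are $\Phi$-invariant.
On the cone over $O_m$, the canonical transformation $\Phi^m$ maps each ray to itself and preserves $\xi\,dx$, so it is the identity.
Hence $U^m$ is microlocally pseudodifferential there.
Its principal symbol is a continuous function $\omega_m:O_m\to S^1$ with
\begin{equation}\label{eq:omega}
\Op(f)U^m\equiv\Op(f\omega_m)\qquad\text{for all }f\in C_c(O_m).
\end{equation}
For $z\in O$ let $m(z)$ be the least $m$ with $z\in O_m$, and put $\omega(z)=\omega_{m(z)}(z)$.

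\begin{definition}\label{def:adm}
A sequence of vectors $(v_k)_{k\in\Z}$ is \emph{admissible at $z\in X$} if it is bounded and if, in case $z\in O$, it satisfies $v_{k+m(z)}=\omega(z)v_k$ for all $k$.
\end{definition}

For $a,b\in C(X,\C^{r'\times r})$ consider the difference operators
\[
(\mathcal T_zv)_k=a(z_k)v_k+b(z_k)v_{k+1}.
\]

\begin{lem}\label{lem:diff}
\begin{enumerate}[(i)]
\item If $\mathcal T_z$ is bounded below on $\ell^2$, then $\mathcal T_zv=0$ has no nonzero bounded solution.
\item Let $Y\subset X$ be closed and $\Phi$-invariant. Suppose that $\mathcal T_zv=0$ has no nonzero bounded solution for any $z\in Y$. Then there are $C,\eps>0$ such that
\begin{equation}\label{eq:decay}
|v_k|\le C\sum_je^{-\eps|k-j|}\,|(\mathcal T_zv)_j|
\end{equation}
for all $z\in Y$ and all bounded $v$. In particular, the $\mathcal T_z$, $z\in Y$, are uniformly bounded below on $\ell^2$.
\end{enumerate}
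\end{lem}

\begin{proof}
Fix $k$ and put $\varphi_j=e^{-\eps|j-k|}$.
Then
\begin{equation}\label{eq:weight}
|(\mathcal T_z(\varphi v))_j-\varphi_j(\mathcal T_zv)_j|\le\|b\|(e^\eps-1)\,|\varphi_{j+1}v_{j+1}| .
\end{equation}
If $v$ is a bounded solution, then $\|\mathcal T_z(\varphi v)\|_2\le\|b\|(e^\eps-1)\|\varphi v\|_2$.
Taking $\eps$ small proves (i).

In the situation of (ii) there is a $C_0$ with $\|v\|_\infty\le C_0\|\mathcal T_zv\|_\infty$ for all $z\in Y$ and all bounded $v$.
Otherwise we find $z^i\in Y$ and $v^i$ with $\|v^i\|_\infty=1$ and $\|\mathcal T_{z^i}v^i\|_\infty\to0$.
After shifting along the orbits we may assume $|v^i_0|\geq\frac12$.
A subsequence then converges pointwise to a nonzero bounded solution over a point of $Y$, a contradiction.

Choose $\eps$ with $C_0\|b\|(e^\eps-1)\le\frac12$.
Applying the estimate to $\varphi v$ and using \eqref{eq:weight}, we get $|v_k|\le\|\varphi v\|_\infty\le2C_0\|\varphi\,\mathcal T_zv\|_\infty$.
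This implies \eqref{eq:decay}, and the last assertion follows from Young's inequality.
\end{proof}

\begin{proposition}\label{prop:left}
The operator $T=\Op(a)+\Op(b)U$ has finite dimensional kernel and closed range if and only if there is no $z\in X$ for which $\mathcal T_zv=0$ has a nonzero admissible solution.
\end{proposition}

\begin{proof}
Let $\cA$ be the $C^*$-subalgebra of the Calkin algebra of $L^2(\Sigma)$ generated by $C(X)$ and the class $u$ of $U$.
We regard $T$ as the matrix $a+bu$ over $\cA$.
The property in question is equivalent to invertibility of $T^*T$ in $M_r(\cA)$.

For $z\in Z$ let $\mathcal H_z=\ell^2(\Z)$.
For $z\in O$ let $\mathcal H_z$ be the space of scalar sequences admissible at $z$, with the $\ell^2$-norm over one period.
The formulas $(\rho_z(f)v)_k=f(z_k)v_k$ and $(\rho_z(u)v)_k=v_{k+1}$ define a representation of the algebraic crossed product of $C(X)$ by $\Z$ on $\mathcal H_z$, and $\rho_z(T)=\mathcal T_z$.

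a) We show that $\rho_z$ defines a representation of $\cA$.
For $y\in X$ extend evaluation at $y$ to a state $\mu_y$ of $\cA$.
By the Cauchy-Schwarz inequality, $\mu_y(fx)=f(y)\mu_y(x)=\mu_y(xf)$ for $f\in C(X)$ and $x\in\cA$.
Since $u^kf=(f\circ\Phi^k)u^k$, it follows that $\mu_y(u^k)=0$ unless $\Phi^k(y)=y$.

If $z\in Z$, there are $y_i\to z$ with $\Phi^{i!}(y_i)\ne y_i$.
Then $\mu_{y_i}(u^k)=0$ for $0<|k|\le i$.

If $z\in O$ and $m=m(z)$, there are $y_i\to z$ in $O_m$ of exact period $m$.
Indeed, $\Phi$ has finite order on $O_m$ and thus preserves a Riemannian metric.
So for $0<d<m$ the fixed point set of $\Phi^d$ is, near $z$, empty or a submanifold, and its codimension is positive because $z\notin O_d$.
For such $y_i$ we have $\mu_{y_i}(u^k)=0$ if $m\nmid k$, and $\mu_{y_i}(u^{jm})=\omega_m(y_i)^j$ by \eqref{eq:omega}.

In both cases a weak-$*$ limit point $\mu$ of the $\mu_{y_i}$ satisfies $\mu(fu^k)=\langle\rho_z(fu^k)\delta,\delta\rangle$.
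Here $\delta\in\mathcal H_z$ is the unit vector with $\delta_0=1$.
This vector is cyclic, so $\rho_z$ is the GNS representation of the state $\mu$ of $\cA$.

b) If $T^*T$ is invertible, then each $\rho_z(T)$ is bounded below by a).
This excludes nonzero admissible solutions, directly for $z\in O$ and by Lemma~\ref{lem:diff}(i) for $z\in Z$.

c) Suppose that $T^*T$ is not invertible.
Then some pure state of $M_r(\cA)$ vanishes on $T^*T$.
So there are an irreducible representation $\rho$ of $\cA$ on a Hilbert space $\mathcal H$ and a vector $0\ne\psi\in\mathcal H^r$ with $\rho(T)\psi=0$.

Assume first that $\rho$ vanishes on $C_0(O)$.
Then it gives a representation of $C(Z)\rtimes\Z$.
As $\Z$ is amenable, $\bigoplus_{z\in Z}\rho_z$ is faithful on this algebra \cite[Thm.~7.13]{W07}.
Hence the $\mathcal T_z$, $z\in Z$, are not uniformly bounded below on $\ell^2$.
Lemma~\ref{lem:diff}(ii) yields a nonzero bounded solution over a point of $Z$, and this solution is admissible.

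Otherwise the spectrum $S\subset X$ of $\rho|_{C(X)}$ meets some $O_m$.
The $\Phi$-invariant functions in $C_c(O_m)$ are central in $\cA$, so they are constant on $S$.
They separate each orbit in $O_m$ from every other point of $X$.
Thus $S$ is a single finite orbit in $O_m$.
We can therefore choose $z\in S$ and $\psi'\in\mathcal H$ such that $\rho(f)\psi'=f(z)\psi'$ for all $f\in C(X)$ and $\langle\psi,\psi'\rangle\in\C^r$ is nonzero.
Put $v_k=\langle\rho(u^k)\psi,\psi'\rangle$.
Then $v_0\neq0$ and $(\mathcal T_zv)_k=\langle\rho(u^kT)\psi,\psi'\rangle=0$.
By \eqref{eq:omega}, $v$ is admissible.
\end{proof}

\subsection{Two-term operators}
Let $P_0,P_1\in\Psi$ be orthogonal projections whose symbols $p_j$ have ranges $F_j\subset X\times\C^r$.
Let $\ell_\pm(z):F_{0,z}\to F_{1,\chi_\pm(z)}$ be linear maps depending continuously on $z$.
We consider an operator
\begin{equation}\label{eq:two}
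L:\ran P_0\to\ran P_1,\qquad L\equiv W_+\Op(\ell_+)+W_-\Op(\ell_-).
\end{equation}
For sequences $v_k\in F_{0,z_k}$ and $y_k\in F_{1,w_k}$ put
\[
(\cL_zv)_k=\ell_+(z_k)v_k+\ell_-(z_{k+1})v_{k+1},\qquad
(\cL_z^*y)_k=\ell_+(z_k)^*y_k+\ell_-(z_k)^*y_{k-1}.
\]

\begin{cor}\label{cor:two}
The operator $L$ is Fredholm if and only if, for every $z\in X$, neither $\cL_zv=0$ nor $\cL_z^*y=0$ has a nonzero admissible solution.
\end{cor}

\begin{proof}
The operator $L$ is Fredholm if and only if both $L$ and $L^*$ have finite dimensional kernel and closed range.
Apply Proposition~\ref{prop:left} to the two columns
\[
\begin{pmatrix}W_+^{-1}L\\1-P_0\end{pmatrix}\equiv\begin{pmatrix}\ell_++(\ell_-\circ\Phi)U\\1-p_0\end{pmatrix},\qquad
\begin{pmatrix}UL^*W_+\\1-W_+^{-1}P_1W_+\end{pmatrix}\equiv\begin{pmatrix}\ell_-^*\circ\Phi+(\ell_+^*\circ\Phi)U\\1-p_1\circ\chi_+\end{pmatrix},
\]
in which we have omitted $\Op$.
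\end{proof}

We call $L$ \emph{dichotomic} if, for every $z$, neither equation has a nonzero bounded solution.
A dichotomic operator is Fredholm, and the converse holds if $O=\emptyset$.

Let $F_z^+\subset F_{0,z}$ consist of the values $v_0$ of the bounded sequences $(v_k)_{k\le0}$ with $(\cL_zv)_k=0$ for $k\le-1$.
Let $F_z^-$ consist of the values $v_0$ of the bounded sequences $(v_k)_{k\ge0}$ with $(\cL_zv)_k=0$ for $k\ge0$.
We call such sequences \emph{half-line solutions}.
All their entries lie in $F^+$ or in $F^-$, respectively.

\begin{lem}\label{lem:split}
Let $L$ be dichotomic. Then the following hold.
\begin{enumerate}[(i)]
\item Half-line solutions satisfy $|v_k|\le Ce^{-\eps|k|}|v_0|$, with $C,\eps>0$ independent of $z$.
\item $F_0=F^+\oplus F^-$, and the projections $e_\pm:F_0\to F^\pm$ are continuous.
\item The map $F^+_{z_0}\oplus F^-_{z_1}\to F_{1,w_0}$, $(v,v')\mapsto\ell_+(z_0)v+\ell_-(z_1)v'$, is an isomorphism.
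\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:diff}(ii), with $Y=X$, to the columns in the preceding proof.
It shows that $\cL_z$ satisfies \eqref{eq:decay}, and that $\cL_z$ and $\cL_z^*$ are bounded below on $\ell^2$.
So $\cL_z$ is invertible on $\ell^2$.

If a half-line solution is extended by zero, then its image under $\cL_z$ has at most one nonzero entry.
This is $\ell_+(z)v_0$ at $k=0$, or $\ell_-(z)v_0$ at $k=-1$.
Thus \eqref{eq:decay} gives (i).

Two half-line solutions which fit together form a bounded solution on $\Z$, which must vanish.
This shows $F^+\cap F^-=0$ and injectivity in (iii).

Write $\delta_jy$ for the sequence whose only entry is $y$, at position $j$.
For $y\in F_{1,w_0}$ the sequence $x=\cL_z^{-1}\delta_0y$ has $x_0\in F^+_{z_0}$ and $x_1\in F^-_{z_1}$.
This gives surjectivity in (iii).

For $v\in F_{0,z}$ put $x=\cL_z^{-1}\delta_0\ell_+(z)v$ and $x'=\cL_z^{-1}\delta_{-1}\ell_-(z)v$.
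Then $x+x'=\delta_0v$, with $x_0\in F_z^+$ and $x_0'\in F_z^-$.
Finally, $x_0$ depends continuously on $(z,v)$, because the sequences $x$ are locally uniformly bounded and bounded solutions are unique.
This proves (ii).
\end{proof}

\subsection{The index}
Let $L$ be dichotomic.
By homotopy invariance of vector bundles there are isomorphisms
\[
\tau_t^\pm(z):F_z^\pm\to F^\pm_{(\chi_t^\pm)^{-1}(z)},\qquad\tau_0^\pm=\id,
\]
continuous in $(t,z)$.
By Lemma~\ref{lem:split},
\begin{equation}\label{eq:s}
s(z)=\ell_+(\chi_+^{-1}z)\,\tau_1^+(z)\,e_+(z)+\ell_-(\chi_-^{-1}z)\,\tau_1^-(z)\,e_-(z)
\end{equation}
is an isomorphism $F_{0,z}\to F_{1,z}$.
Two choices of $\tau_t^\pm$ differ by a path of automorphisms starting at the identity.
So the homotopy class of $s$ does not depend on the choice.

\begin{theorem}\label{thm:index}
If $L$ is dichotomic, then $\ind L=\ind\big(P_1\Op(s):\ran P_0\to\ran P_1\big)$.
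\end{theorem}

\begin{proof}
We omit $\Op$, and we compress operators to $\ran P_0$ and $\ran P_1$ where appropriate.

a) We show that $L$ has the same index as $L^0=W_+\ell_+e_++W_-\ell_-e_-$.
Let $r_\pm(z):F^\pm_{z_{\pm1}}\to F_z^\pm$ move one step along a half-line solution, and let it vanish on $F^\mp_{z_{\pm1}}$.
Thus
\[
r_\pm=e_\pm r_\pm\,(e_\pm\circ\Phi^{\pm1}),\qquad\ell_\pm r_\pm=-(\ell_\mp e_\pm)\circ\Phi^{\pm1}.
\]
Since $\ell_\pm$ is injective on $F^\pm$, the maps $r_\pm$ are continuous.
Put $R_\pm=r_\pm U^{\pm1}$ and $R=R_++R_-$.
Then $R_\pm\equiv e_\pm R_\pm e_\pm$, so $R^k\equiv R_+^k+R_-^k$.
By Lemma~\ref{lem:split}(i), the essential norm of $R^k$ decays exponentially.
Hence $1-tR$ is Fredholm on $\ran P_0$ for $t\in[0,1]$, and $\ind(1-R)=0$.
Using $W_\pm U^{\pm1}=W_\mp$ we find
\[
L^0R_\pm\equiv W_\pm\ell_\pm r_\pm U^{\pm1}\equiv-W_\mp\ell_\mp e_\pm .
\]
Therefore $L\equiv L^0(1-R)$, so $L^0$ is Fredholm and $\ind L=\ind L^0$.

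b) Choose orthogonal projections $\Pi^\pm\in\Psi$ whose symbols have ranges $F^\pm$.
The projections $W_t^\pm\Pi^\pm(W_t^\pm)^{-1}$ form a norm continuous path in the $C^*$-algebra $\Psi$.
So there is a norm continuous path of unitaries $T_t^\pm\in\Psi$ with $T_0^\pm=1$ and
\[
T_t^\pm\Pi^\pm(T_t^\pm)^{-1}=W_t^\pm\Pi^\pm(W_t^\pm)^{-1}.
\]
By \eqref{eq:Egorov}, we may take for $\tau_t^\pm$ the symbol of $T_t^\pm$ restricted to $F^\pm$.
The unitary $Y_\pm=(T_1^\pm)^{-1}W_\pm$ commutes with $\Pi^\pm$, so it restricts to a unitary of $\ran\Pi^\pm$.
We have
\[
L^0\Pi^\pm\equiv(\ell_\pm\circ\chi_\pm^{-1})W_\pm\Pi^\pm=(\ell_\pm\circ\chi_\pm^{-1})T_1^\pm\Pi^\pm Y_\pm\equiv s\,\Pi^\pm Y_\pm .
\]
The map $J:\ran\Pi^+\oplus\ran\Pi^-\to\ran P_0$, $J(x,x')=P_0(x+x')$, is Fredholm because its symbol is an isomorphism.
We have shown $L^0J\equiv P_1sJ(Y_+\oplus Y_-)$.
The theorem follows by additivity of the index.
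\end{proof}

\section{Boundary value problems}\label{sec:BVP}

We return to the isotopies and quantizations of Section~\ref{sec:setup}.
The set $O$ and the phase $\omega$ then depend only on the spacetime, and $M_0$ is aperiodic if and only if $O=\emptyset$.

\subsection{Pseudolocal boundary conditions}
We call $B_j\subset H_j$ \emph{pseudolocal} if $\pi_{B_j}\in\Psi$.
The range of the symbol of $\pi_{B_j}$ is a subbundle $b_j\subset V_j^+\oplus V_j^-$, and $b_j^\perp$ denotes its orthogonal complement in $V_j^+\oplus V_j^-$.
This class contains the APS and anti-APS conditions, their graph deformations by pseudodifferential operators, and all local conditions.
It is stable under finite dimensional modifications.

\begin{definition}
A \emph{polarization} of $(b_0,b_1)$ along the broken light ray through $z$ is a sequence $(v_k)_{k\in\Z}$ with
\[
v_k\in b_{0,z_k}\qquad\text{and}\qquad q_+(z_k)v_k+q_-(z_{k+1})v_{k+1}\in b_{1,w_k}\qquad\text{for all }k.
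\]
\end{definition}

By Proposition~\ref{prop:Q}, the operator \eqref{eq:L} has the form \eqref{eq:two} with
\begin{equation}\label{eq:ell}
F_0=b_0,\qquad F_1=b_1^\perp,\qquad\ell_\pm(z)=\pi_{b_1^\perp}(\chi_\pm z)\,q_\pm(z)\,\pi_{b_0}(z).
\end{equation}

\begin{theorem}\label{thm:main}
Let $B_0$ and $B_1$ be pseudolocal. Then the following are equivalent:
\begin{enumerate}[(i)]
\item The pair $(B_0,B_1)$ is Dirac-Fredholm;
\item For every $z\in X$, neither $(b_0,b_1)$ nor $(b_0^\perp,b_1^\perp)$ has a nonzero admissible polarization along the broken light ray through $z$.
\end{enumerate}
Suppose that neither pair has a nonzero bounded polarization along any ray. If $M_0$ is aperiodic, this is equivalent to \textup{(i)}. Then \eqref{eq:s} and \eqref{eq:ell} define an isomorphism $s:b_0\to b_1^\perp$, and
\[
\ind(B_0,B_1)=\ind\big(\pi_{B_1^\perp}\Op(s):B_0\to B_1^\perp\big).
\]
\end{theorem}

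\begin{proof}
The solutions of $\cL_zv=0$ are exactly the polarizations of $(b_0,b_1)$.
The formulas
\[
v_k=q_+(z_k)^*y_k+q_-(z_k)^*y_{k-1},\qquad y_k=q_+(z_k)v_k+q_-(z_{k+1})v_{k+1}
\]
define mutually inverse maps between sequences $y_k\in(V_1^+\oplus V_1^-)_{w_k}$ and sequences $v_k\in(V_0^+\oplus V_0^-)_{z_k}$.
They preserve boundedness and admissibility.
For $y_k\in b^\perp_{1,w_k}$ we have $(\cL_z^*y)_k=\pi_{b_0}v_k$.
So the solutions of $\cL_z^*y=0$ correspond to the polarizations of $(b_0^\perp,b_1^\perp)$.
Now apply Corollary~\ref{cor:two} and Theorem~\ref{thm:index}.
\end{proof}

\subsection{Boundary conditions in graph form}
Fix $a_0,a_1\in\R$.
Let $C_0\subset H_0$ be the spectral subspace of $A_0$ for $(-\infty,a_0)$, and $C_1\subset H_1$ that of $A_1$ for $(a_1,\infty)$.
These are the generalized APS conditions.
They are pseudolocal with symbols $V_0^-$ and $V_1^+$.
Only this fact will be used, so they may equally be formed with the metric before rescaling.
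The number $\ind(C_0,C_1)$ is computed in \cite{BS19} and \cite[Sec.~4.2]{BH18}.

Let $g_j:C_j\to C_j^\perp$ be bounded, with graphs $\Gamma(g_j)$, and put
\[
K=\pi_{C_0}Q^{-1}g_1Qg_0:C_0\to C_0 .
\]
The first statement is elementary and does not require the $g_j$ to be pseudodifferential.

\begin{proposition}\label{prop:K}
The pair $(\Gamma(g_0),\Gamma(g_1))$ is Dirac-Fredholm if and only if $1-K$ is Fredholm. In this case
\[
\ind(\Gamma(g_0),\Gamma(g_1))=\ind(C_0,C_1)+\ind(1-K).
\]
\end{proposition}

\begin{proof}
The map $1+g_0:C_0\to\Gamma(g_0)$ is an isomorphism, and $\pi_{C_1^\perp}-g_1:H_1\to C_1^\perp$ is onto with kernel $\Gamma(g_1)$.
So, up to isomorphisms, \eqref{eq:L} is the operator $(\pi_{C_1^\perp}-g_1)Q(1+g_0):C_0\to C_1^\perp$.
Proposition~\ref{prop:Q} gives $Q\pi_{C_0}\equiv\pi_{C_1^\perp}Q$.
Hence
\[
(\pi_{C_1^\perp}-g_1)Q(1+g_0)\equiv\pi_{C_1^\perp}Q|_{C_0}-g_1Qg_0\equiv\big(\pi_{C_1^\perp}Q|_{C_0}\big)(1-K).
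\]
The first factor on the right is Fredholm of index $\ind(C_0,C_1)$.
\end{proof}

\begin{remark}\label{rem:small}
If the essential spectral radius of $K$ is less than $1$, then $1-K$ is Fredholm of index zero.
This contains \cite[Prop.~4.5]{BH18} and Ronge's improvement of it \cite{R25}.
\end{remark}

Now let $g_j\in\Psi$, with symbols $\hat g_0:V_0^-\to V_0^+$ and $\hat g_1:V_1^+\to V_1^-$.
One round trip of a light ray defines the cocycle
\[
G(z)=q_-(\Phi z)^*\,\hat g_1(\chi_+z)\,q_+(z)\,\hat g_0(z):V^-_{0,z}\to V^-_{0,\Phi z}.
\]
Put $G^{(k)}(z)=G(z_{k-1})\cdots G(z_0)$.
As usual, $G$ is called \emph{uniformly hyperbolic} if there is a continuous $G$-invariant splitting $V_0^-=V^u\oplus V^s$ such that $G(z):V^u_z\to V^u_{\Phi z}$ is bijective and
\[
\big\|G^{(k)}|_{V^s}\big\|+\big\|(G^{(k)}|_{V^u})^{-1}\big\|\le Ce^{-\eps k}\qquad\text{for all }k\geq1,
\]
uniformly on $X$.
In this case choose a continuous family of isomorphisms $\tau_t(z):V_z^u\to V^u_{\Phi_t^{-1}(z)}$ with $\tau_0=\id$.
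Define $\theta:X\to\mathrm{GL}(r,\C)$ by
\[
\theta(z)=G(\Phi^{-1}z)\,\tau_1(z)\ \text{ on }V_z^u,\qquad\theta(z)=\id\ \text{ on }V_z^s\oplus(V_{0,z}^-)^\perp .
\]

\begin{theorem}\label{thm:graph}
Let $g_0,g_1\in\Psi$. If $G$ is uniformly hyperbolic, then $(\Gamma(g_0),\Gamma(g_1))$ is a Dirac-Fredholm pair and
\[
\ind(\Gamma(g_0),\Gamma(g_1))=\ind(C_0,C_1)-\big\langle\mathrm{ch}[\theta]\,\mathrm{Td}(T\Sigma\otimes\C),[T^*\Sigma]\big\rangle .
\]
Conversely, if $M_0$ is aperiodic and the pair is Dirac-Fredholm, then $G$ is uniformly hyperbolic.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:Q} and \eqref{eq:Egorov} give
\[
1-K\equiv U^{-1}\Op(-G)+\Op(\pi_0^-).
\]
This is a two-term operator for the quantizations $(W_t^-)^{-1}W_t^+$ of $\Phi_t$ and $1$ of the identity.
These lead to the same $\Phi$ and $U$ as before.
Here $F_0=F_1=V_0^-$ and $(\cL_zv)_k=v_{k+1}-G(z_k)v_k$.

If $G$ is uniformly hyperbolic, then Neumann series on the two summands invert $\cL_z$ on $\ell^2$.
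By Lemma~\ref{lem:diff}(i), $1-K$ is dichotomic, and $F^+=V^u$, $F^-=V^s$.
The symbol \eqref{eq:s} equals $-\theta$ on $V^u$ and the identity on $V^s$, so it is homotopic to $\theta|_{V_0^-}$.
Theorem~\ref{thm:index} gives $\ind(1-K)=\ind\Op(\theta)$.
The formula now follows from Proposition~\ref{prop:K} and \eqref{eq:AS}, since $n$ is odd.

Conversely, let $O=\emptyset$ and let $1-K$ be Fredholm.
Then it is dichotomic by Corollary~\ref{cor:two}.
The definition of $F^\pm$ gives $GF^-\subset F^-$ and $G(z)F_z^+=F^+_{\Phi z}$.
By Lemma~\ref{lem:split}, $G$ is injective on $F^+$, and the splitting $V^u=F^+$, $V^s=F^-$ has the required properties.
\end{proof}

The next example shows that the new term in the index formula takes all integer values, on every spacetime of dimension at least four.

\begin{example}\label{exa:jump}
Let $n\ge3$ and $\rk V_0^\pm=2^{(n-3)/2}\rk E\ge2n-1$.
Since $\dim X=2n-1$, there are isometric embeddings $\iota_\pm:X\times\C^n\to V_0^\pm$.
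For $c>0$ and a continuous map $\beta:X\to\mathrm U(n)$ put
\[
\hat g_0=c\,\iota_+\beta\,\iota_-^*,\qquad\hat g_1(\chi_+z)=q_-(\Phi z)\,\iota_-(\Phi z)\,\iota_+(z)^*q_+(z)^* .
\]
The essential norms of $g_0$ and $g_1$ are $c$ and $1$, and $G(z)=c\,\iota_-(\Phi z)\beta(z)\iota_-(z)^*$.

For $c<1$ the index is $\ind(C_0,C_1)$.
For $c>1$ the cocycle is uniformly hyperbolic with $V^u=\ran\iota_-$ and $V^s=\ker G$.
Taking $\tau_t(z)=\iota_-(\Phi_t^{-1}z)\iota_-(z)^*$ we see that $[\theta]=[\beta\circ\Phi^{-1}]=[\beta]$.
So the index is $\ind(C_0,C_1)+\ind\Op(\beta)$.

If $\beta$ is the composition of a map $X\to S^{2n-1}$ of degree $d$ with a generator of $\pi_{2n-1}(\mathrm U(n))$, then $\ind\Op(\beta)=\pm d$ by \eqref{eq:AS}.
Thus the index jumps by an arbitrary integer as soon as the product of the essential norms exceeds $1$.
This cannot happen in the Riemannian case, where graph deformations preserve the index \cite{BB12}.
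\end{example}

In four dimensions, and for twists of rank one, we obtain a complete list.

\begin{cor}\label{cor:4d}
Let $n=3$ and $\rk E=1$, and let $M_0$ be aperiodic.
A pseudolocal pair $(B_0,B_1)$ is Dirac-Fredholm if and only if one of the following holds:
\begin{enumerate}[(A)]
\item One of the $B_j$ has finite dimension and the other has finite codimension;
\item $b_0$ and $b_1$ are the graphs of maps $\hat g_0:V_0^-\to V_0^+$ and $\hat g_1:V_1^+\to V_1^-$, and for some $m\geq1$
\[
\max_{z\in X}\ \prod_{k=0}^{m-1}|\hat g_0(z_k)|\,|\hat g_1(w_k)|<1;
\]
\item The pair $(b_0^\perp,b_1^\perp)$ satisfies \textup{(B)}.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the Fredholm property depends only on $(b_0,b_1)$ and is invariant under taking complements.
The $V_j^\pm$ are line bundles, so the product in (B) equals $|G^{(m)}(z)|$.
Hence (B) and (C) are sufficient by Theorem~\ref{thm:graph}, and (A) is clearly sufficient.

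Let the pair be Dirac-Fredholm.
Since $s$ is an isomorphism, $\rk b_0+\rk b_1=2$.
If one rank is zero, we are in case (A).
Otherwise $b_0=F^-$ or $b_0=F^+$.
By Lemma~\ref{lem:split}(iii), $\ell_-$ or $\ell_+$, respectively, vanishes nowhere.
In the first case $b_0\neq V_0^+$ and $b_1\ne V_1^-$ at every point, so $b_0$ and $b_1$ are graphs as in (B).
In the second case the same holds for $b_0^\perp$ and $b_1^\perp$.

By Theorem~\ref{thm:graph}, the corresponding cocycle is uniformly hyperbolic.
If $V^u\neq0$, then $\hat g_0:V_0^-\to V_0^+$ is an isomorphism.
This is impossible, because the two bundles have degrees $1$ and $-1$ on the fibers $S^2$ of $X$.
So $V^s=V_0^-$, which gives the inequality.
\end{proof}

\subsection{Local boundary conditions}
Let $E_j\subset V|_{\Sigma_j}$ be subbundles and $B_j=L^2(\Sigma_j,E_j)$.
The choices $E_0=0$, $E_1=V|_{\Sigma_1}$ and $E_0=V|_{\Sigma_0}$, $E_1=0$ are the two Cauchy problems.

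\begin{theorem}\label{thm:local}
Let $M_0$ be aperiodic and let $(B_0,B_1)$ be a local Dirac-Fredholm pair.
Then $\ind(B_0,B_1)=0$.
The ranks of $E_0$ and $E_1$ add up to $\rk V$, and both are divisible by $2^{(n-1)/2}$.
In particular, if $\rk E=1$, then the pair is one of the two Cauchy problems.
\end{theorem}

\begin{proof}
The operator \eqref{eq:L} is dichotomic, and the isomorphism $s$ shows $\rk E_0+\rk E_1=\rk V$.
The bundles $b_j$ are invariant under the antipodal map $\alpha$.
So \eqref{eq:antipode} gives $\ell_-\circ\alpha=\ell_+$ and $\Phi\circ\alpha=\alpha\circ\Phi^{-1}$.
Consequently $(v_k)\mapsto(v_{-k})$ turns half-line solutions over $z$ into half-line solutions over $\alpha z$ in the opposite direction.
Thus
\[
F^\mp_{\alpha z}=F_z^\pm .
\]

a) We may choose $\tau_t^-=\tau_t^+\circ\alpha$ in \eqref{eq:s}.
Then $s\circ\alpha=s$, so $\alpha$ fixes the class $[s]\in K(T^*\Sigma)$.
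Since $n$ is odd, $\alpha$ reverses the orientation of $T^*\Sigma$.
By Theorem~\ref{thm:main} and \eqref{eq:AS}, the index equals its own negative.

b) Fix $x\in\Sigma$.
On the fiber $S^{n-1}$ of $X$ over $x$, the map $e_+-e_-$ is an odd function with values in $\mathrm{GL}(E_{0,x})$.
It therefore defines an isomorphism $E_{0,x}\cong E_{0,x}\otimes\zeta$ of bundles over $\R P^{n-1}$, where $\zeta$ is the complexified tautological line bundle.
Hence $(\rk E_0)([\zeta]-1)=0$ in $\widetilde K(\R P^{n-1})$.
By \cite[Thm.~7.3]{Ad62}, the element $[\zeta]-1$ has order $2^{(n-1)/2}$.
So this number divides $\rk E_0$, and it also divides $\rk V=2^{(n-1)/2}\rk E$.
\end{proof}

The $K$-theoretic argument in b) is the standard one for odd symbols, compare \cite{SS00}.
We conclude by showing that the divisibility statement is optimal and needs a hypothesis on the light rays.

\begin{example}
If $E=E'\oplus E''$ is a parallel orthogonal splitting, put $E_0=S^RM\otimes E'$ and $E_1=S^RM\otimes E''$.
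Then \eqref{eq:L} is invertible.
So, for suitable $E$, every rank permitted by Theorem~\ref{thm:local} occurs.
\end{example}

\begin{example}
Consider the untwisted operator on a slab of duration $2\pi$ in the product spacetime $\R\times S^3$, where $S^3$ is the unit sphere.
Here $\Phi=\id$.
The Dirac eigenvalues of $S^3$ are $\pm(\frac32+k)$ with $k=0,1,\dots$, so $Q=-1$.
For any line subbundle $E_0$ of the trivial bundle $V|_{\Sigma_0}$ and $E_1=E_0^\perp$, the operator \eqref{eq:L} is invertible, although both ranks are odd.
The proof of Theorem~\ref{thm:local} uses only that this operator is dichotomic.
So nonzero bounded polarizations exist here, and by Theorem~\ref{thm:main} none of them is admissible.
Thus the phase condition in Definition~\ref{def:adm} cannot be omitted.
\end{example}

\end{document}
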